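\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\gh}{\mathfrak{g}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\potts}{\mathtt{Potts}}
\newcommand{\fk}{\mathtt{FK}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[The order-disorder interface: a direct proof]{Discontinuous transition in 2D Potts:\\ a direct proof of interface convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dober, Glazman and Ott proved that the order-disorder interface of the critical planar Potts model with $q>4$ converges to a Brownian bridge, and that the same is true in FK percolation. Their proof passes through the six-vertex and Ashkin--Teller models and builds an Ornstein--Zernike renewal structure.

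We give a short proof of both theorems that uses neither auxiliary model and no renewal structure. Starting from exponential decay in the free phase, we show with the FKG inequality that the interface meets each column in a window whose length has exponential tails. Once one endpoint is released, monotonicity then makes the height of the interface an approximate martingale.
\end{abstract}

\maketitle

\section{Introduction and results}

In the Potts model, every vertex of a graph carries one of $q$ colours and neighbours tend to agree. On $\Z^2$, the model has a phase transition at the temperature $T_c(q)=1/\ln(1+\sqrt q)$~\cite{BD12}. The transition is continuous for $q\le 4$~\cite{DST17} and discontinuous for $q>4$~\cite{DGHMT21,RS20}. In the second case, $q$ ordered phases coexist at $T_c(q)$ with a disordered one, and there is no other extremal Gibbs measure~\cite{GM23}.

\subsubsection*{Interface in the planar Potts model.}
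Dobrushin boundary conditions force an ordered phase to meet the disordered one. For large $q$, the resulting interface was shown in~\cite{MMRS91} to fluctuate diffusively. Dober, Glazman and Ott~\cite{DGO25} proved convergence to a Brownian bridge for every $q>4$, and treated two ordered phases in~\cite{DGO26}. To our knowledge, theirs is the only proof of this convergence. Our aim is to give a simpler one.

\subsubsection*{Renewal structures.}
Invariance principles for planar interfaces usually come from Ornstein--Zernike theory, which cuts a long subcritical cluster into independent pieces~\cite{CIV08,OV18}; a recent variant explores the cluster slice by slice~\cite{DM25}. The order-disorder interface is not a subcritical cluster. In~\cite{DGO25}, it is therefore coupled, through the six-vertex model, to such a cluster in a graphical representation of the Ashkin--Teller model. Mixing properties and Ornstein--Zernike theory are then developed for that representation. We work with the interface itself.

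\subsection{Potts model}
Let $\Lambda_n=\{-n,\dots,n\}^2$. The \emph{upper exterior} is $(\Z\times\Z_{\ge0})\setminus\Lambda_n$ and the \emph{lower exterior} is $(\Z\times\Z_{<0})\setminus\Lambda_n$. Extend $\sigma\in\{1,\dots,q\}^{\Lambda_n}$ by $1$ on the former and by $0$ on the latter. The order-disorder measure at $T_c(q)$ is
\[
\potts_n^{1/\mathrm f}(\sigma)\propto(1+\sqrt q)^{\#\{\text{edges }ij\text{ meeting }\Lambda_n\,:\ \sigma_i=\sigma_j\}}.
\]
A \emph{$*$-path} is a path that may also take diagonal steps. For $|k|\le n$, the envelopes of the interface are as follows:
\begin{itemize}
\item $\Gamma^+_{\potts}(k)$ is the largest $y$ such that a path in $\{\sigma\ne1\}$ joins $(k,y-1)$ to the lower exterior;
\item $\Gamma^-_{\potts}(k)$ is the smallest $y$ such that a $*$-path in $\{\sigma=1\}$ joins $(k,y+1)$ to the upper exterior.
\end{itemize}
Interpolate linearly and set $\tilde\Gamma^\pm_{\potts}(t)=n^{-1/2}\,\Gamma^\pm_{\potts}(2tn-n)$ for $t\in[0,1]$.

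\begin{theorem}[{\cite{DGO25}}]\label{thm:potts}
Let $q>4$ be an integer. There are $c_q,C>0$ such that, under $\potts_n^{1/\mathrm f}$ and as $n\to\infty$,
\begin{enumerate}
\item $\tilde\Gamma^+_{\potts}$ and $\tilde\Gamma^-_{\potts}$ converge in law to $c_q\mathrm b$, with $\mathrm b$ a standard Brownian bridge;
\item $\max_k|\Gamma^+_{\potts}(k)-\Gamma^-_{\potts}(k)|<C\ln^2n$ with probability tending to one.
\end{enumerate}
\end{theorem}

\subsection{FK percolation}
Let $q>4$ be real. A \emph{domain} is a finite set $V\subset\Z^2$ whose boundary edges (those with exactly one endpoint in $V$) are each declared \emph{wired} or \emph{free}. Free edges are always closed. The outer endpoints of the wired edges are identified to one vertex $\gh$. Critical FK percolation gives to a set $\omega$ of open edges, chosen among the inner and the wired edges, the weight $\sqrt q^{\,|\omega|}q^{\kappa(\omega)}$. Here $\kappa(\omega)$ counts the clusters that do not contain $\gh$.

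Let $\fk_n^{1/0}$ be this measure on $\Lambda_n$ when the wired edges are those leading to the upper exterior. Let $\Gamma^-_{\fk}(k)$ be the smallest $y$ with $(k,y+1)\leftrightarrow\gh$. Let $\Gamma^+_{\fk}(k)$ be the largest $y$ such that $(k\pm\frac12,y-\frac12)$ is joined by a dual path to the free part of the boundary; it does not matter whether this is required for one sign or for both.

\begin{theorem}\label{thm:fk}
For every real $q>4$, the conclusions of Theorem~\ref{thm:potts} hold for $\Gamma^\pm_{\fk}$ under $\fk_n^{1/0}$, with $C\ln n$ in place of $C\ln^2n$.
\end{theorem}

With $C\ln^2 n$, this is the FK theorem of~\cite{DGO25}. The only deep result that we import, also an input of~\cite{DGO25}, is the discontinuity of the transition. Write $\phi^0$ and $\phi^1$ for the free and wired critical measures on $\Z^2$.

\begin{theorem}[{\cite[Theorem 1.2]{DGHMT21}}]\label{thm:input}
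For $q>4$, we have $\phi^1(0\leftrightarrow\infty)>0$, and there is $c>0$ such that $\phi^0(0\leftrightarrow\partial\Lambda_m)\le e^{-cm}$ for all $m\ge1$.
\end{theorem}

The two measures are dual to each other. Hence dual connections decay exponentially under $\phi^1$, and $\phi^0(e\text{ open})<\frac12<\phi^1(e\text{ open})$ for every edge $e$.

\subsection{Summary of the paper: what is new?}
The main estimate says that the highest and lowest points of the interface on a given column are at distance $\ell$ with probability at most $Ce^{-c\ell}$. Above and below these points the column lies in a pure phase, so we may turn it into a wall at a known cost. The interface then splits into a left part, a right part, and a middle part that separates the two phases across an opening of length $\ell$. The middle part has exponentially small weight, by a reflection inequality. The other two parts may protrude through the opening, but splitting them again shows that this gains only a constant factor.

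Next, we make the right endpoint $b$ of the interface random. Since the interface is thin, monotonicity shows that $\bbE(b\mid\text{the first $k$ columns})$ is close to the height at column $k$. Convergence to Brownian motion follows from L\'evy's characterisation, and monotonicity in $b$ brings us back to the bridge. No coarse-graining, cone-point or local limit theorem is needed.

Several ingredients have well-known ancestors. Lemma~\ref{lem:local} is the standard coupling behind weak mixing~\cite{Ale98}. Lemmas~\ref{lem:split} and~\ref{lem:boot} are in the spirit of Simon's inequality~\cite{Sim80} and of the BK-type bounds for Ising interfaces~\cite{PV99}. Lemma~\ref{lem:mixed} has the form of a reflection positivity bound, although we derive it from FKG. Following the interface column by column is reminiscent of~\cite{DM25}. The passage to the Potts model uses ideas from~\cite{Cha96} and, near the boundary, from~\cite{Ale04}. We do not recover the results of~\cite{DGO25} on the Ashkin--Teller model.

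\subsubsection*{Organisation of the article.}
Section~\ref{sec:not} fixes notation. Section~\ref{sec:pure} computes the cost of walls in the pure phases. Section~\ref{sec:thin} proves that the interface is thin. Section~\ref{sec:inv} proves the invariance principle in a strip. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:potts} and~\ref{thm:fk}.

\section{Notations and conventions}\label{sec:not}

\noindent\textbf{Standard properties.}
We use the FKG inequality, finite energy, planar duality and the domain Markov property without comment; see~\cite{Gri06}. An edge may be forced closed, left random, or forced open. Raising these statuses increases the measure stochastically, a fact that we call \emph{monotonicity}. If $\nu$ is obtained from $\mu$ by raising statuses outside a set of edges $E$, then changing one edge at a time gives
\begin{equation}\label{eq:holley}
\frac{\mu(\omega|_E=\xi)}{\mu(\omega|_E=\xi')}\ge\frac{\nu(\omega|_E=\xi)}{\nu(\omega|_E=\xi')}\qquad\text{for all }\xi\le\xi'.
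\end{equation}

\medskip\noindent\textbf{Partition functions.}
The partition function of a domain with $N$ horizontal wired edges is normalised as
\[
Z=\theta_0^{|V|}\,\theta_1^{N}\sum_\omega\sqrt q^{\,|\omega|}q^{\kappa(\omega)}.
\]
The constants $\theta_0,\theta_1>0$ are chosen in Lemma~\ref{lem:walls} and do not affect the measure.

Three conditionings turn a domain into another one. Closing a wired edge makes it free. Isolating a vertex removes it from $V$ and creates free edges. Opening a wired edge removes its inner endpoint from $V$ and creates wired edges. Each time, $Z$ is multiplied by the probability of the event and by an explicit local factor. These factors cancel when the same operation is performed in two domains.

\medskip\noindent\textbf{Boxes and strips.}
Consider the box $\{1,\dots,n-1\}\times\{-M,\dots,M-1\}$, of width $n$. Let $\phi_n^i$ and $Z_n^i$ be its measure and partition function when all boundary edges are free ($i=0$) or wired ($i=1$). Let $\mu^{a,b}_{n,M}$ and $Z_n(a,b)$ be those obtained by wiring the top edges, the left edges at heights $\ge a$ and the right edges at heights $\ge b$. The right boundary edge at height $y$ is denoted by $r_y$.

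For fixed $n$, finite energy produces fully open rows above, and fully closed layers below, at tight distances from the heights $a$ and $b$. Therefore $\mu^{a,b}_{n,M}$ converges as $M\to\infty$ to a measure $\mu_n^{a,b}$ on the strip, and so does the law of the interface. Moreover, $\mu_n^{a+1,b+1}$ is the translate of $\mu_n^{a,b}$.

\medskip\noindent\textbf{The interface.}
Let $\gamma$ be the curve of the loop representation that runs from left to right between the cluster of $\gh$ and the dual cluster of the free boundary. Given $\gamma$, its two sides are independent, with wired conditions above and free conditions below.

Each time $\gamma$ crosses column $k$, it passes next to a vertex $(k,y)$ of the cluster of $\gh$. Let $z_k^-$, $z_k^+$ and $H_k$ be the lowest, the highest and the first of these heights $y$, and set
\[
\Delta_k=z_k^+-z_k^-.
\]
Thus $(k,z_k^-)$ is the lowest vertex of the column that is connected to $\gh$. The edge just below $(k,z_k^+)$ is the highest edge of the column whose dual is open and joined to the free boundary. The height $H_k$ is measurable for the $\sigma$-field $\calF_k$ generated by the edges in $\{x\le k\}$.

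\medskip\noindent\textbf{Walls and slits.}
Fix a column $k$ of the box. The two \emph{walls} are the events
\begin{align*}
A_u&=\{\text{all edges of the column above $(k,u)$ are open}\},\\
B_v&=\{\text{all vertices of the column below $(k,v)$ are isolated}\}.
\end{align*}
For an \emph{opening} $I=[v,u)$, remove from the box the \emph{upper slit} $\{(k,y):y\ge u\}$ and the \emph{lower slit} $\{(k,y):y<v\}$. The two vertical edges that join the opening to the slits are the \emph{tips}. Every other boundary edge lies to the left or to the right of the column. Each of these two sides receives one of three types:
\begin{itemize}
\item type $0$: all its boundary edges are free;
\item type $1$: all its boundary edges are wired;
\item type $\D$: the edges that are wired for $\mu^{a,b}_{n,M}$ and those at the upper slit are wired, and the others are free.
\end{itemize}
A tip is wired if both sides of its slit are wired, and is free otherwise. We write $Z_I(\alpha,\beta)$ for the partition function with type $\alpha$ on the left and type $\beta$ on the right. An empty opening $[z,z)$ disconnects the box. For example, $Z_{[z,z)}(\D,0)=Z_k(a,z)Z^0_{n-k}$.

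\medskip\noindent\textbf{Constants.}
Constants $c,C>0$ and those implicit in $O(\cdot)$ are independent of $n,k,M$ and of the heights. They may change from line to line. We always assume $k_0\le k\le n-k_0$, where $k_0$ is a large constant, and $\varepsilon$ denotes a number that is as small as we wish when $k_0$ is large.

\section{Walls in the pure phases}\label{sec:pure}

This section shows that, with the right normalisation, walls cost nothing in either phase, whereas an opening between the two phases has an exponential cost. We begin with two consequences of Theorem~\ref{thm:input}.

\subsection{Locality and density of open edges}

\begin{lemma}\label{lem:local}
Let $E$ and $E'$ be sets of edges that agree inside $\Lambda_{2r}$. Then $\phi^0(\cdot\mid E\text{ closed})$ and $\phi^0(\cdot\mid E'\text{ closed})$ can be coupled so that, with probability at least $1-Ce^{-cr}$, the clusters meeting $\Lambda_r$ coincide. The dual statement holds for $\phi^1$ conditioned on edges being open.
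\end{lemma}

\begin{proof}
We may assume that $E'$ is the part of $E$ inside $\Lambda_{2r}$. The second measure then dominates the first and is dominated by $\phi^0$. In an increasing coupling, reveal the exterior of $\Lambda_{2r}$ and the clusters of the larger configuration that touch $\partial\Lambda_{2r}$. The remaining region is surrounded by edges closed in both configurations, so we can make them equal there. This region contains $\Lambda_r$ with probability at least $1-Ce^{-cr}$.
\end{proof}

\begin{lemma}\label{lem:ld}
Consider $\ell$ consecutive edges of a column. The $\phi^0$-probability that at least half of them are open, and the $\phi^1$-probability that at most half of them are open, are at most $Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
By duality, it is enough to treat $\phi^0$ and the vertical translates of an edge $e$ of either orientation. Fix $L$ and set $e_j=e+(0,jL)$. Let $W$ be the number of open edges $e_j$, $j\ge0$, in the cluster of $e_0$, with $W=0$ if $e_0$ is closed. Then $W$ has exponential tails, and its mean tends to $\phi^0(e\text{ open})<\frac12$ as $L\to\infty$. Choose $L$, and then $\lambda>0$, so that $\phi^0[e^{\lambda W}]<e^{\lambda/2}$.

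Once $e_0$ is revealed, together with its cluster if it is open, the other edges are dominated by $\phi^0$. By induction on $m$,
\[
\phi^0\Big[\exp\Big(\lambda\sum_{0\le j<m}\omega(e_j)\Big)\Big]\le\phi^0[e^{\lambda W}]^m .
\]
Apply Markov's inequality to each of the $L$ residue classes.
\end{proof}

\subsection{The cost of a wall}
The cost of the two half-infinite walls is measured by
\[
h(u,v)=\frac{Z_n^1}{Z_{[-M,u)}(1,1)}\cdot\frac{Z_n^0}{Z_{[v,M)}(0,0)}.
\]
Up to the explicit local factors, this is $1/(\phi^1_n(A_u)\phi^0_n(B_v))$.

\begin{lemma}\label{lem:walls}
The constants $\theta_0,\theta_1$ can be chosen so that the following holds.
\begin{enumerate}
\item For $i\in\{0,1\}$ and every opening $I$, possibly the whole column,
\[
Z_I(i,i)=Z_k^i\,Z^i_{n-k}\exp O\big(1+|I|e^{-c\min(k,n-k)}\big).
\]
\item If $|u|,|v|<M-k_0$, changing $u$ or $v$ by one multiplies $h(u,v)$ by $e^{O(\varepsilon)}$.
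\item If the edges of $E$ lie at heights $\le z+1$, then $\phi^1_n(A_z\mid E\text{ open})\le C\phi^1_n(A_z)$. If they lie at heights $\ge z-1$, then $\phi^0_n(B_z\mid E\text{ closed})\le C\phi^0_n(B_z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa_1$ be the $\phi^1$-probability that a vertical edge is open, given that all edges above it in its column are open. Let $\kappa_0$ be the $\phi^0$-probability that a vertex is isolated, given that all vertices below it in its column are isolated. Set
\[
\theta_0=\kappa_0/q,\qquad \theta_1^2=\theta_0\sqrt q/\kappa_1 .
\]
In the free box, extending the lower slit by one vertex multiplies $Z$ by $P/(q\theta_0)=P/\kappa_0$, where $P$ is the probability that this vertex is isolated. In the wired box, extending the upper slit multiplies $Z$ by $P\theta_1^2/(\sqrt q\,\theta_0)=P/\kappa_1$, where $P$ is the probability that the tip is open. (The very last vertex contributes another bounded factor.)

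By Lemma~\ref{lem:local}, both ratios are $\exp O(e^{-cd})$, where $d$ is the distance from the vertex to the sides of the box, to its top and bottom, and to the other slit. This gives (2), and (1) follows by filling the opening one vertex at a time.

For (3), write the probability of the wall as a product of conditional probabilities. By Lemma~\ref{lem:local}, conditioning on $E$ multiplies the factor at height $y$ by $\exp O(e^{-c|y-z|})$.
\end{proof}

\begin{lemma}\label{lem:mixed}
For every opening $I$,
\[
Z_I(1,0)\le Ce^{-c|I|}Z_k^1Z^0_{n-k}\qquad\text{and}\qquad Z_I(0,1)\le Ce^{-c|I|}Z_k^0Z^1_{n-k}.
\]
\end{lemma}

\begin{proof}
By symmetry we only treat the first bound. Let $\mathsf W$ be the wired left half of the domain, $\mathsf F$ its free right half, and $\mathsf U$ a wired half of width $n$. Fix the states $\xi$ of the vertical edges inside the opening, and close the tips. Write $Z_\xi(\mathsf P,\mathsf Q)$ for the partition function of two halves glued along the opening, reflected if necessary.

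The half $\mathsf W$ is obtained from $\mathsf U$ by opening a set $E_1$ of edges, and $\mathsf F$ is obtained from $\mathsf U$ by closing a set $E_0$. So, up to a factor independent of $\mathsf Q$, the ratio $Z_\xi(\mathsf W,\mathsf Q)/Z_\xi(\mathsf F,\mathsf Q)$ is the probability that $E_1$ is open divided by the probability that $E_0$ is closed, both computed in $(\mathsf U,\mathsf Q)$. By monotonicity, it is at least as large for $\mathsf Q=\mathsf W$ as for $\mathsf Q=\mathsf F$. That is,
\[
Z_\xi(\mathsf W,\mathsf F)^2\le Z_\xi(\mathsf W,\mathsf W)\,Z_\xi(\mathsf F,\mathsf F).
\]
Restoring the tips of $(\mathsf W,\mathsf W)$ only increases the right-hand side. Its two factors then belong to a wired and a free slit box, of widths $2k$ and $2(n-k)$. Their total partition functions are at most $Ce^{\varepsilon|I|}(Z_k^1)^2$ and $Ce^{\varepsilon|I|}(Z^0_{n-k})^2$, by Lemma~\ref{lem:walls}.

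Sum separately over those $\xi$ in which at most half of the edges are open and over the others, and use the Cauchy--Schwarz inequality. By Lemma~\ref{lem:ld} and monotonicity, the first set is exponentially unlikely in the wired box and the second in the free box.
\end{proof}

\subsection{The weight of the endpoints}
Since $\mu_{n,M}^{a,b+1}$ is $\mu_{n,M}^{a,b}$ conditioned on $r_b$ being closed, the limits
\[
K_n(a,b)=\lim_{M\to\infty}Z_n(a,b)/Z_n(0,0)
\]
exist and satisfy
\begin{equation}\label{eq:ratio}
\theta_1\,K_n(a,b+1)/K_n(a,b)=\mu_n^{a,b}(r_b\text{ closed}).
\end{equation}

\begin{lemma}\label{lem:w}
We have $K_n(a,b)=e^{d_n(a+b)}w_n(b-a)$, where $w_n$ is even and log-concave, and $w_n(0)=1$. For large $n$, $|d_n|\le Ce^{-cn}$ and $w_n(y)\le e^{Cn-c|y|}$.
\end{lemma}

\begin{proof}
The ratio~\eqref{eq:ratio} and its analogue on the left depend only on $b-a$. It follows that $K_n(a+1,b+1)/K_n(a,b)$ is a constant $e^{2d_n}$, which gives the product form. By finite energy, $d_n$ is bounded. Reflection shows that $w_n$ is even. The FKG inequality for the two lowest wired edges on the sides reads
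\[
K_n(a,b)K_n(a+1,b+1)\ge K_n(a+1,b)K_n(a,b+1),
\]
which is log-concavity.

Let $y>0$. Closing the vertical edges just below rows $0$ and $y$ multiplies a partition function by $e^{O(n)}$ and splits it into a bottom, a middle and a top factor. Let $Y_n^{ij}$ be the middle factor when its left and right sides have types $i$ and $j$. The top and bottom factors cancel in the following ratios:
\[
e^{2d_ny}=K_n(y,y)=e^{O(n)}\frac{Y_n^{00}}{Y_n^{11}},\qquad
w_n(y)^2=\frac{K_n(0,y)K_n(y,0)}{K_n(0,0)K_n(y,y)}=e^{O(n)}\frac{Y_n^{10}Y_n^{01}}{Y_n^{11}Y_n^{00}}.
\]
Lemma~\ref{lem:walls}(1), in a box of height $y$, gives $Y^{ii}_{2k}=(Y_k^{ii})^2\exp O(k+ye^{-ck})$. Letting $y\to\infty$ yields $d_{2k}=2d_k+O(e^{-ck})$. As the sequence $(d_{2^jk})_j$ is bounded, this forces $|d_k|\le Ce^{-ck}$.

Finally, take $I=[0,y)$ in the middle column. By the same cancellation, the last ratio of $Y$'s equals $e^{O(n)}Z_I(1,0)Z_I(0,1)/(Z_I(1,1)Z_I(0,0))$. This is at most $e^{Cn-cy}$ by Lemmas~\ref{lem:walls} and~\ref{lem:mixed}.
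\end{proof}

From now on, $k_0$ is large enough for these bounds to hold whenever $n\ge k_0$.

\section{Thinness of the interface}\label{sec:thin}

The main result of the section is the following.

\begin{theorem}\label{thm:thin}
For $k_0\le k\le n-k_0$, $b\in\Z$ and $\ell\ge0$,
\[
w_n(b)\,\mu_n^{0,b}(\Delta_k=\ell)\le Ce^{-c\ell}\sum_{|j|\le\ell}w_n(b+j).
\]
\end{theorem}

We work with finite $M$ until the last step of the proof.

\subsection{Splitting the interface}
We need to express that the interface reaches the end of a slit. An upper slit that is wired on both sides is \emph{touched} if the dual of its tip is open and joined to the free boundary by a dual path. A lower slit that is free on both sides is \emph{touched} if $(k,v)\leftrightarrow\gh$.

Let $Z_I^*(\alpha,\beta)$ be the partition function restricted to configurations in which every such slit is touched. This concerns both slits for $(\D,\D)$, the upper one for $(\D,1)$, and the lower one for $(\D,0)$. For empty openings, set $Z^*_I=Z_I$.

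\begin{lemma}\label{lem:split}
For nonempty $I$, the following inequalities and their mirror images hold:
\begin{align}
Z_I^*(\D,1)&\le\frac{Z_I(\D,0)}{Z_I(0,0)}\,Z_I(0,1),\label{eq:s1}\\
Z_I^*(\D,0)&\le C\,\frac{Z_I(\D,1)}{Z_I(1,1)}\,Z_I(1,0),\label{eq:s2}\\
Z_I^*(\D,\D)&\le\frac{Z_I(\D,0)}{Z_I(0,0)}\,Z_I^*(0,\D)+Z_I^*(\D,0)\,\frac{Z_I(0,\D)}{Z_I(0,0)}.\label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
Let $T$ and $F$ be the sets of left boundary edges that are respectively wired and free in type $\D$.

\emph{Proof of~\eqref{eq:s1} and~\eqref{eq:s3}.}
Consider the domain $(\D,\beta)$ with $\beta\in\{1,\D\}$. Let $\calC$ be the set of vertices joined, inside $V$, to an open wired edge of the right side. If the upper slit is touched, the dual path separates $T$ from the wired edges of the right side. Hence the event
\[
\calE=\{\text{the upper tip and all edges of $T$ incident to $\calC$ are closed}\}
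\]
occurs. Given $\calE$ and $\calC$, the edges away from $\calC$ follow the measure of $(\D,0)$ conditioned on the edges incident to $\calC$ being closed. By monotonicity, $T$ is then closed with at least the probability that it has in $(\D,0)$.

Closing $T$ turns $(\D,0)$ into $(0,0)$, and $(\D,\beta)$ into $(0,\beta)$. So, for every event $\calE'$ determined by $\calC$,
\[
Z_I(\D,\beta;\,\calE\cap\calE')\le\frac{Z_I(\D,0)}{Z_I(0,0)}\,Z_I(0,\beta;\,\calE'),
\]
where the semicolon restricts the sum to an event. With $\beta=1$ and $\calE'$ trivial, this gives~\eqref{eq:s1}. With $\beta=\D$ and $\calE'=\{(k,v)\in\calC\}$, it bounds by the first term of~\eqref{eq:s3} the configurations in which $(k,v)$ reaches $\gh$ through the right side. Those in which it reaches $\gh$ through the left side are symmetric.

\emph{Proof of~\eqref{eq:s2}.}
The domain $(\D,0)$ is obtained from $(1,0)$ by closing $F$. If the lower slit is touched, an open path joins $(k,v)$ to $\gh$ through an edge of $T$. In the domain $(1,0)$, condition on the rightmost such path. The set $F$ lies to its left, in a region with wired boundary conditions. So $F$ is closed with at most the probability that it has in $(1,1)$. Closing $F$ turns $(1,1)$ into $(\D,1)$, up to the status of the lower tip, which changes the partition function by a bounded factor.
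\end{proof}

The ratios in Lemma~\ref{lem:split} are the weights of a left part of the interface that may protrude through the opening. Set
\[
m_I=Z_k^0\,\frac{Z_I(\D,0)}{Z_I(0,0)},\qquad m'_I=Z_k^1\,\frac{Z_I(\D,1)}{Z_I(1,1)}.
\]
For the empty opening $[z,z)$, both equal $Z_k(a,z)$.

\begin{lemma}\label{lem:boot}
For $I=[v,u)$, we have $\max(m_I,m_I')\le C\max_{v\le z\le u}Z_k(a,z)$.
\end{lemma}

\begin{proof}
We first extend a slit until it is touched:
\begin{equation}\label{eq:extend}
m_{[v,u)}\le C\sum_{y=v}^{u}Z_k^0\,\frac{Z^*_{[y,u)}(\D,0)}{Z_{[y,u)}(0,0)},\qquad
m'_{[v,u)}\le C\sum_{y=v}^{u}Z_k^1\,\frac{Z^*_{[v,y)}(\D,1)}{Z_{[v,y)}(1,1)}.
\end{equation}
For the first bound, let $(k,y)$ be the lowest vertex of the opening that is connected to $\gh$, with $y=u$ if there is none. Given the cluster of $\gh$, the vertices of the opening below $(k,y)$ are isolated with at least the probability that this has in $(0,0)$. Isolating them leaves the opening $[y,u)$ and a touched lower slit.

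For the second bound, take the largest $y\in(v,u]$ such that the dual of the edge just below $(k,y)$ is open and joined to the free boundary, with $y=v$ if there is none. Given the dual cluster of the free boundary, the edges of the column between $(k,y)$ and $(k,u)$ lie in a wired region. They are thus open with at least the probability that this has in $(1,1)$. Opening them leaves the opening $[v,y)$ and a touched upper slit.

Now consider the term of~\eqref{eq:extend} with opening $J$. By finite energy, it is at most $C^{|J|+1}\max_zZ_k(a,z)$. By~\eqref{eq:s1}, \eqref{eq:s2} and Lemmas~\ref{lem:walls} and~\ref{lem:mixed}, it is also at most $Ce^{-c|J|}\max(m_J,m'_J)$. For instance,
\[
Z_k^0\,\frac{Z_J^*(\D,0)}{Z_J(0,0)}\le C\,m'_J\,\frac{Z_J(1,0)\,Z_k^0}{Z_J(0,0)\,Z_k^1}\le Ce^{-c|J|}\,m'_J .
\]
Let $S<\infty$ be the maximum of $m_J$ and $m'_J$ over all openings $J\subset I$. Use the first bound when $|J|<r$ and the second when $|J|\ge r$. This gives
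\[
S\le C^{r}\max_{v\le z\le u}Z_k(a,z)+Ce^{-cr}S,
\]
and it remains to fix $r$ with $Ce^{-cr}\le\frac12$.
\end{proof}

Insert the mirror image of~\eqref{eq:s2} in the first term of~\eqref{eq:s3}, and~\eqref{eq:s2} itself in the second. Lemma~\ref{lem:boot}, its mirror image and Lemma~\ref{lem:mixed} then give
\begin{equation}\label{eq:upper}
Z_I^*(\D,\D)\le Ce^{-c|I|}\max_{v\le z\le u}Z_k(a,z)\,\max_{v\le z'\le u}Z_{n-k}(z',b).
\end{equation}

\subsection{Gluing two interfaces}
The next lemma bounds $Z_n(a,b)$ from below. Its point is that the sum over the height of the junction costs only a constant.

\begin{lemma}\label{lem:glue}
$\displaystyle\sum_{|z|<M}h(z,z)\,Z_k(a,z)\,Z_{n-k}(z,b)\le C\,Z_n(a,b)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu^{a,b}_{n,M}$. The term of index $z$, divided by $Z_n(a,b)$, equals
\[
\rho(z)=\frac{\mu(A_z\cap B_z)}{\phi_n^1(A_z)\,\phi^0_n(B_z)}.
\]
Let $F_z^+$ be the event that every segment of the column going up from $(k,z)$ has more open than closed edges. Let $F_z^-$ be the event that every segment going down from $(k,z)$ has more closed than open edges. The events $F_z^+\cap F_z^-$ are disjoint for different $z$, as one sees by looking at the segment between two heights. It therefore suffices to show that $\mu(F_z^+\cap F_z^-)\ge c\rho(z)$.

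Let $E$ be the set of edges incident to the column strictly below $(k,z)$, and let $\nu=\phi_n^1(\cdot\mid E\text{ open})$. Apply~\eqref{eq:holley} on the upper half-column, to $\mu(\cdot\mid\omega|_E)$ and $\nu$. Then apply it on $E$, to $\phi_n^0$ and $\mu(\cdot\mid A_z)$. We obtain
\[
\mu(F_z^+\cap F_z^-)\ \ge\ \frac{\nu(F_z^+)}{\nu(A_z)}\,\mu(A_z\cap F_z^-)\ \ge\ \frac{\nu(F_z^+)}{\nu(A_z)}\cdot\frac{\phi_n^0(F_z^-)}{\phi_n^0(B_z)}\,\mu(A_z\cap B_z).
\]
By Lemma~\ref{lem:walls}(3), $\nu(A_z)\le C\phi^1_n(A_z)$. By monotonicity, FKG and Lemma~\ref{lem:ld},
\[
\nu(F_z^+)\ge\prod_{\ell\ge1}\phi^1(\text{more than half of $\ell$ consecutive edges are open})>0.
\]
In the same way, $\phi_n^0(F_z^-)\ge c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}}
We may assume $\ell\ge1$. Let $u=v+\ell$, and condition on an interface with $z_k^-=v$ and $z_k^+=u$. The walls $A_u$ and $B_v$ lie above and below $\gamma$ respectively, so they both occur with probability at least $\phi_n^1(A_u)\phi_n^0(B_v)$. When they do, they form two touched slits. Hence
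\[
Z_n(0,b)\,\mu^{0,b}_{n,M}(z_k^-=v,\ z_k^+=u)\le h(u,v)\,Z^*_{[v,u)}(\D,\D).
\]
Let $v$ range over a finite set and take $M$ large. For $z,z'\in[v,u]$, Lemma~\ref{lem:walls}(2) and Lemma~\ref{lem:w} give
\[
h(u,v)\le e^{\varepsilon\ell}h(z,z),\qquad Z_{n-k}(z',b)\le 2e^{\varepsilon\ell}Z_{n-k}(z,b+z-z').
\]
Together with~\eqref{eq:upper}, this shows that
\[
h(u,v)\,Z^*_{[v,u)}(\D,\D)\le Ce^{-c\ell}\sum_{|j|\le\ell}\ \sum_{z=v}^{u}h(z,z)\,Z_k(0,z)\,Z_{n-k}(z,b+j).
\]
Sum over $v$. Each $z$ appears at most $\ell+1$ times, so Lemma~\ref{lem:glue} bounds the result by $Ce^{-c\ell}\sum_{|j|\le\ell}Z_n(0,b+j)$. Divide by $Z_n(0,0)$, let $M\to\infty$, and let the range of $v$ increase to $\Z$. Since $|d_n|\le\varepsilon$, the theorem follows.\qed

\section{Invariance principle in a strip}\label{sec:inv}

\subsection{Notations and main result of the section}
Set $H_0=0$ and $H_n=b$. We call $\gamma$ \emph{regular} if, for every $0\le k\le n$, all its points with abscissa in $[k-1,k+1]$ have height within $C_0\ln n$ of $H_k$. Here $C_0$ is a large constant.

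\begin{theorem}\label{thm:strip}
There is $\chi>0$ such that, under $\mu_n^{0,0}$, the process $(H_{\lfloor tn\rfloor}/\sqrt n)_{t\in[0,1]}$ converges in law to $\sqrt\chi\,\mathrm b$, for the uniform topology. Moreover, $\gamma$ is regular with probability tending to one.
\end{theorem}

We first release the right endpoint. Let $\pi_n$ be the probability measure on $\Z$ proportional to $w_n$, and let $\chi_n$ be its variance. Under $\bbP_n$, sample $b\sim\pi_n$ and then $\omega\sim\mu_n^{0,b}$. Summing Theorem~\ref{thm:thin} over $b$ gives
\begin{equation}\label{eq:tail}
\bbP_n(\Delta_k>r)\le Ce^{-cr}\qquad(k_0\le k\le n-k_0).
\end{equation}
Since $\pi_n$ is even and log-concave, its $L^p$ norms are at most $C_p(1+\sqrt{\chi_n})$ and its mode is $0$. By Chebyshev's inequality,
\begin{equation}\label{eq:mode}
\mu_n^{0,0}(\cdot)\le\bbP_n(\cdot)/\pi_n(0)\le C(1+\sqrt{\chi_n})\,\bbP_n(\cdot).
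\end{equation}

\subsection{The height is almost a martingale}

\begin{lemma}\label{lem:incr}
Let $Y=b-H_k$ and $s=2+\sqrt{\chi_{n-k}}$. For every $p\ge1$, under $\bbP_n$,
\[
\|Y\|_p\le C_ps,\qquad\|\bbE_n(Y\mid\calF_k)\|_p\le C_p\ln s,\qquad\|\bbE_n(Y^2\mid\calF_k)-\chi_{n-k}\|_p\le C_ps\ln s.
\]
\end{lemma}

\begin{proof}
Let $X$ have law proportional to $w_{n-k}(y)e^{(d_{n-k}-d_n)y}$. By Lemma~\ref{lem:w}, each moment of $X$ differs by $O(1)$ from that of $\pi_{n-k}$. We claim that, for every $z\in\Z$,
\begin{equation}\label{eq:sandwich}
\begin{aligned}
&\text{given $\calF_k$ and $\{z_k^-\ge z\}$, the variable $b-z$ stochastically dominates $X$;}\\
&\text{given $\calF_k$ and $\{z_k^+\le z\}$, the variable $b-z$ is stochastically dominated by $X$.}
\end{aligned}
\end{equation}
Indeed, for any event $\calE$ that depends on $\omega$ only, \eqref{eq:ratio} gives
\[
\frac{\bbP_n(b=y+1,\,\calE)}{\bbP_n(b=y,\,\calE)}=\frac{\mu_n^{0,y}(r_y\text{ closed}\mid\calE)}{\theta_1e^{d_n}},\qquad
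\frac{P(X=y+1-z)}{P(X=y-z)}=\frac{\mu_{n-k}^{z,y}(r_y\text{ closed})}{\theta_1e^{d_n}}.
\]
Condition on $\calF_k$ and on $\{z_k^-\ge z\}$. Reveal the clusters of the vertices of the column below $(k,z)$; none of them contains $\gh$. By monotonicity, the rest of the configuration to the right of the column is dominated by $\mu_{n-k}^{z,y}$. So the first ratio is at least the second, which proves the first line of~\eqref{eq:sandwich}. For the second line, reveal instead the dual clusters that cross the column above $(k,z)$, and use monotonicity for the dual configuration.

Apply~\eqref{eq:sandwich} with $z=H_k\mp r$. First,
\[
\bbP_n(|Y|>2r)\le 2P(|X|>r)+\bbP_n(\Delta_k>r),
\]
so~\eqref{eq:tail} gives $\|Y\|_p\le C_ps$. Second, for $f$ increasing,
\[
\bbE_n(f(Y)\mid\calF_k)\le Ef(X+r)+\bbE_n\big[(|f(Y)|+E|f(X+r)|)\,\mathbf 1_{\Delta_k>r}\mid\calF_k\big],
\]
and there is a matching lower bound with $X-r$. Take for $f$ the functions $y$, $(y_+)^2$ and $-(y_-)^2$, and take $r=\lceil C_p\ln s\rceil$. By~\eqref{eq:tail} and the Cauchy--Schwarz inequality, the last term has bounded $L^p$ norm. Replacing $X\pm r$ by $X$ changes $Ef$ by $O(r)$ for the first function and by $O(rs)$ for the other two.
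\end{proof}

The measure $\bbP_n$ is invariant under reflecting the strip and translating it by $-b$. So, up to an error of at most $\Delta_k$, the height $H_k$ has the law of $H_{n-k}-b$. With $s=2+\sqrt{\chi_k}$, Lemma~\ref{lem:incr} and~\eqref{eq:tail} give
\begin{equation}\label{eq:H}
\|H_k\|_p\le C_ps,\qquad|\bbE_nH_k^2-\chi_k|\le Cs\ln s.
\end{equation}
Expanding $b^2=(H_k+Y)^2$, we conclude that
\begin{equation}\label{eq:add}
|\chi_{m+m'}-\chi_m-\chi_{m'}|\le C(1+\chi_m+\chi_{m'})^{3/4}\qquad(m,m'\ge k_0).
\end{equation}

\subsection{Linear growth of the variance}

\begin{lemma}\label{lem:unbounded}
The sequence $(\chi_n)_{n\ge k_0}$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that it is bounded. By~\eqref{eq:tail}, \eqref{eq:mode} and~\eqref{eq:H}, the variables $z_k^\pm$ are tight under $\mu_n^{0,0}$, uniformly in $n$ and $k$. Let $\eta_j$ be the state of the edge from $(j,0)$ to $(j,1)$. We show that $\eta$ would then oscillate on every scale.

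If $y$ is a large constant, this edge is likely to lie below $\gamma$ under $\mu_n^{y,y}$, and above $\gamma$ under $\mu_n^{-y,-y}$. So we may fix $y$ and $\delta>0$ such that
\begin{equation}\label{eq:gap}
\mu_n^{y,y}[\eta_j]\le\tfrac12-\delta,\qquad\mu_n^{-y,-y}[\eta_j]\ge\tfrac12+\delta\qquad(k_0\le j\le n-k_0).
\end{equation}

Next, let $\mu=\mu^{0,0}_{n,M}$ with $M$ large, and fix $r$ with $\mu(-r\le z_k^-\le z_k^+\le r)\ge\frac12$. Inserting the walls $A_r$ and $B_{-r}$ as in the proof of Theorem~\ref{thm:thin}, and using finite energy, we get
\[
\mu(A_0\cap B_0)\ge c\,\phi_n^1(A_0)\phi_n^0(B_0).
\]
On the other hand, monotonicity and Lemma~\ref{lem:walls}(3) give
\[
\mu\big(A_0\cap B_0\mid(\eta_j)_{j\ne k}\big)\le C\phi_n^1(A_0)\phi_n^0(B_0).
\]
Hence conditioning on $A_0\cap B_0$ changes the law of $(\eta_j)_{j\ne k}$ by a bounded density. This conditioning cuts the box into two independent boxes. By finite energy, moving their four endpoints by $y$ also costs a bounded density. Letting $M\to\infty$, we obtain
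\begin{equation}\label{eq:ac}
\mu_k^{y,y}\otimes\mu_{n-k}^{-y,-y}\le C\mu_n^{0,0}\quad\text{on events determined by }(\eta_j)_{j\ne k}.
\end{equation}

Take $n=2^N$ and set $\eta_0=0$. For a dyadic interval $J\subset[0,n)$, let $f_J$ be the average of $\eta$ on its right half minus the average on its left half. Use~\eqref{eq:gap} and~\eqref{eq:ac} with $k$ the midpoint of $J$. The $O(k_0)$ columns near $0$, $k$ and $n$ change $f_J$ by $O(k_0/|J|)$, so $\mu_n^{0,0}[f_J^2]\ge c$ as soon as $|J|$ exceeds a constant. But Bessel's inequality for the Haar basis gives $\sum_J|J|f_J^2\le4n$. Each large scale contributes at least $cn$ to the mean of this sum, which is a contradiction for large $N$.
\end{proof}

\begin{lemma}\label{lem:chi}
The ratio $\chi_n/n$ converges to some $\chi\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $x_j=1+\max\{\chi_n:k_0\le n\le2^jk_0\}$. By~\eqref{eq:add}, $x_{j+1}\le2x_j(1+Cx_j^{-1/4})$ for $j\ge 1$. Thus $x_j\le C2^j$, that is, $\chi_n\le Cn$.

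The error in~\eqref{eq:add} is therefore $O((m+m')^{3/4})$. A sequence that is subadditive up to an increasing error $\varphi(m+m')$, with $\sum_n\varphi(n)/n^2<\infty$, has a limit when divided by $n$~\cite{BE52}. So $\chi_n/n$ converges.

Finally, $\chi_{2m}\ge2\chi_m(1-C\chi_m^{-1/4})$ when $\chi_m\ge1$. By Lemma~\ref{lem:unbounded}, we can start from an $m$ with $\chi_m$ as large as we wish. Iterating gives $\chi_{2^jm}\ge c2^j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strip}}
\noindent\textbf{Step 1: regularity.}
By~\eqref{eq:tail}, and by~\eqref{eq:H} with $p=4$, with $\bbP_n$-probability at least $1-C/n$ we have $\Delta_k\le C\ln n$ and $|H_k|\le n$ for all $k_0\le k\le n-k_0$. These columns cut the strip into slabs of width at most $k_0$.

Call a row of a slab a \emph{barrier} if its horizontal edges, other than free ones, are open and the vertical edges just above it are closed. An arc of $\gamma$ that stays in the slab cannot pass a barrier. By finite energy, with probability at least $1-C/n$, every slab has a barrier among any $C\ln n$ consecutive rows in $[-2n,2n]$. Then every arc of $\gamma$ inside a slab has vertical extent at most $C\ln n$. Each such arc has an endpoint on one of the above columns, and each slab is traversed by one of them. Hence $\gamma$ is regular with $\bbP_n$-probability at least $1-C/n$. By~\eqref{eq:mode}, it is regular with $\mu_n^{0,0}$-probability at least $1-C/\sqrt n$.

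\medskip\noindent\textbf{Step 2: Brownian motion under $\bbP_n$.}
For $k_0\le k\le n-k_0$, let $S_k=\bbE_n(b\mid\calF_k)$ and $Q_k=\mathrm{Var}(b\mid\calF_k)$. Both $S_k$ and $S_k^2+Q_k$ are martingales. By Lemma~\ref{lem:incr},
\[
\|S_k-H_k\|_4\le C\ln n,\qquad\|Q_k-\chi_{n-k}\|_4\le C\sqrt n\ln n.
\]
Bounding a maximum of fourth powers by their sum, and using Lemma~\ref{lem:chi}, we get
\[
\bbE_n\max_k|S_k-H_k|=o(\sqrt n),\qquad\bbE_n\max_k|Q_k-\chi\,(n-k)|=o(n).
\]
In particular, for stopping times $\tau\le\tau'\le\tau+\delta n$,
\[
\bbE_n(S_{\tau'}-S_\tau)^2=\bbE_n(Q_\tau-Q_{\tau'})\le\chi\delta n+o(n).
\]
By Aldous' criterion~\cite{Ald78}, the diffusively rescaled process $S$ is tight. By Step~1 its jumps vanish, so every limit point $\bar S$ is continuous and starts at $0$. Since $\|b\|_4\le C\sqrt n$, the two martingales are uniformly integrable after rescaling. So $\bar S_t$ and $\bar S_t^2-\chi t$ are martingales. By L\'evy's characterisation, $\bar S=\sqrt\chi\,B$ for a standard Brownian motion $B$. Using Step~1 near both ends, the process $(H_{\lfloor tn\rfloor}/\sqrt n)_{t\in[0,1]}$ has the same limit.

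\medskip\noindent\textbf{Step 3: the bridge.}
Let $f_n$ be the rescaled linear interpolation of $(z_k^-)_{0<k<n}$, extended by constants at both ends. By Step~1, $f_n$ may be used in place of $H$. It is a decreasing function of $\omega$, and $\mu_n^{0,b}$ decreases stochastically with $b$. So its law under $\mu_n^{0,0}$ lies stochastically between its laws under
\[
\bbP_n(\cdot\mid-\delta\sqrt n\le b\le0)\qquad\text{and}\qquad\bbP_n(\cdot\mid0\le b\le\delta\sqrt n).
\]
By Step~2, these two laws converge to that of $\sqrt\chi\,\mathrm b$ when $n\to\infty$ and then $\delta\to0$. They therefore do so along some sequence $\delta=\delta_n$. Couple three copies so that $f_n^-\le f_n\le f_n^+$. Any limit point $(f^-,f^+)$ of the outer pair is ordered and has equal marginals, so $f^-=f^+$. Hence $f_n$ converges to $\sqrt\chi\,\mathrm b$ as well.\qed

\section{Proofs of Theorems~\ref{thm:potts} and~\ref{thm:fk}}\label{sec:proofs}

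\subsection{Proof of Theorem~\ref{thm:fk}}
Let $\mu$ be the measure $\mu^{0,0}_{2n+2}$, translated so that its columns are $-n,\dots,n$. Let $T$ be the event that the horizontal edges of row $n+1$ are open. Let $B$ be the event that the vertical edges just below row $-n$ are closed. Then $\fk_n^{1/0}$ is the restriction of $\mu(\cdot\mid T\cap B)$ to $\Lambda_n$.

By Theorem~\ref{thm:strip}, with $\mu$-probability $1-o(1)$ the interface stays in $\{|y|\le n/4\}$. By Theorem~\ref{thm:input}, applied on each side of $\gamma$, with probability $1-o(1)$ there is then no dual path from height $n$ to height $n/2$, and no open path from height $-n$ to height $-n/2$.

Couple $\mu$ and $\mu(\cdot\mid T)$ increasingly, revealing from the top the dual clusters of the smaller configuration. As in Lemma~\ref{lem:local}, the two configurations agree below height $n/2$ with probability $1-o(1)$. In particular, the second type of crossing is also unlikely under $\mu(\cdot\mid T)$. Revealing open clusters from the bottom, we can thus couple $\mu(\cdot\mid T)$ and $\mu(\cdot\mid T\cap B)$ to agree above height $-n/2$ with probability $1-o(1)$.

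So the laws of $\gamma$ under $\mu$ and under $\fk_n^{1/0}$ are at total variation distance $o(1)$. Each of $\Gamma^\pm_{\fk}(k)$ is within distance $2$ of the height of a point of $\gamma$ with abscissa in $[k-1,k+1]$. Theorem~\ref{thm:strip} gives the result, with $c_q=\sqrt{2\chi}$.\qed

\subsection{Proof of Theorem~\ref{thm:potts}}
We use the Edwards--Sokal coupling~\cite{Gri06}: the cluster of $\gh$ receives colour $1$ and the other clusters receive independent uniform colours. The task is to exclude long $*$-paths of colour $1$ in the disordered phase. We need one more classical fact: in the free Potts model on a finite graph, the field $(\mathbf 1_{\sigma_x=1})_x$ is positively associated~\cite{Cha96,Hag99}.

Let $\mathcal A_m(x)$ be the event that a $*$-path of colour $1$ joins $x$ to $x+\partial\Lambda_m$.

\begin{lemma}\label{lem:star}
For the free Potts model at $T_c(q)$ on a finite set containing $x+\Lambda_{2m}$, the probability of $\mathcal A_m(x)$ is at most $\min(1/q,Ce^{-cm})$.
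\end{lemma}

\begin{proof}
The bound $1/q$ holds because $x$ must have colour $1$. By Lemma~\ref{lem:local}, it is enough to bound $\rho=P(\mathcal A_m(0))$, where $P$ is obtained by colouring the clusters of $\phi^0$.

Some vertex on the right side of $\Lambda_m$ is joined to $0$ by a $*$-path of colour $1$ in $\Lambda_m$ with probability at least $\rho/8m$. By reflection and positive association, $0$ is joined in this way to $(2m,0)$, within distance $m$ of these two points, with probability at least $(\rho/8m)^2$. Sixteen such connections along $\partial\Lambda_{4m}$ produce a $*$-circuit of colour $1$ in $\Lambda_{5m}$ that surrounds $\Lambda_{2m}$.

Given the outermost such circuit, the FK configuration inside it has wired boundary conditions. Therefore
\[
(\rho/8m)^{32}\,\phi^1(0\leftrightarrow\infty)\le\phi^0(0\leftrightarrow\partial\Lambda_m)\le e^{-cm}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
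Condition on a regular $\gamma$ that stays in $\{|y|\le n/4\}$. The colours on the set $\Omega\subset\Lambda_n$ of vertices below $\gamma$ form a free Potts model. We show that, with probability $1-o(1)$,
\begin{equation}\label{eq:final}
H_k-C\ln^2n\le\Gamma^-_{\potts}(k)\le\Gamma^+_{\potts}(k)\le z_k^+\qquad\text{for all }|k|\le n.
\end{equation}
Both claims of the theorem then follow from the convergence of $H$ and the regularity of $\gamma$.

The last inequality holds because a path in $\{\sigma\ne1\}$ cannot cross $\gamma$. The middle one holds because $(k,\Gamma^+_{\potts}(k))$ lies on the outer boundary of the cluster of the lower exterior in $\{\sigma\ne1\}$. That boundary has colour $1$ and is $*$-connected to the upper exterior.

For the first inequality, let $r=\lceil C_1\ln n\rceil$ with $C_1$ large. With probability $1-o(1)$, all FK clusters in $\Omega$ have diameter at most $r$. By Lemma~\ref{lem:star}, with probability $1-o(1)$, no $x$ with $x+\Lambda_{2r}\subset\Omega$ satisfies $\mathcal A_r(x)$. A $*$-path of colour $1$ that enters $\Omega$ from above must then stay, while in $\Omega$, within distance $2r+1$ of $\gamma$ or within distance $2r$ of the sides or the bottom of the box.

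It remains to stop such a path along the sides; consider the left one. By regularity, within distance $10r$ of this side, $\gamma$ stays above some height $y_0\ge-C\ln^2n$. For $1\le j\le\ln n$, put $y_j=y_0-10rj$ and let
\[
\calE_j=\bigcap_{i=0}^{2r}\mathcal A_{\lfloor i/2\rfloor}\big((-n+i,y_j)\big)^c.
\]
On $\calE_j$, our path cannot cross row $y_j$ within distance $2r$ of the side. Reveal, with their colours, the clusters that meet the supports of $\calE_1,\dots,\calE_{j-1}$. If they have diameter at most $r$, the rest is a free Potts model on a set that contains $(-n+i,y_j)+\Lambda_i$ for every $i\le 2r$. By Lemma~\ref{lem:star} and positive association, $\calE_j$ then has conditional probability at least
\[
\prod_{i\ge0}\big(1-\min(1/q,Ce^{-ci})\big)>0.
\]
So, with probability $1-o(1)$, some $\calE_j$ occurs, and the same is true on the right side.

Every vertex $(k,y)\in\Omega$ that is joined to the upper exterior by a $*$-path of colour $1$ thus lies within distance $2r+1$ of $\gamma$, or lies within distance $2r$ of a side and has $y\ge-C\ln^2n$. In both cases, regularity gives $y\ge H_k-C\ln^2n$. This proves~\eqref{eq:final}.
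\end{proof}

\end{document}
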